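\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\be{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Independent sets in the hypercube by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C30, 05C31, 82B20}
\keywords{hard-core model, hypercube, polymer models, H\"older's inequality}

\begin{abstract}
Jenssen and Perkins expanded the independence polynomial of the hypercube $\{0,1\}^d$ to arbitrary order, using the cluster expansion and the graph container lemma of Sapozhenko and Galvin. We give a short proof of their theorem in which that lemma is replaced by H\"older's inequality, a percolation count and an average over the symmetries of the cube. The argument localises an idea of Hadas and Peled to a single polymer. It works for fugacities $\lam\ge C\log d/d$, whereas the expansion was previously known for $\lam\ge C\log^2 d/d^{1/2}$.
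\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

The hypercube $Q_d$ is the graph on $\{0,1\}^d$ in which two vectors are adjacent when their Hamming distance is one. It is bipartite, and its two sides $\cE$ and $\cO$ consist of the vectors of even and of odd weight. Write $i(Q_d)$ for its number of independent sets. The subsets of $\cE$ and of $\cO$ already account for a constant proportion of these.

\begin{theorem}[Korshunov and Sapozhenko~\cite{KS}]\label{thmKS}
As $d\to\infty$, $i(Q_d)\sim 2\sqrt e\cdot 2^{2^{d-1}}$.
\end{theorem}

Building on a proof of Sapozhenko~\cite{Sap}, Galvin~\cite{Gal} extended this result to
\[
Z(\lam)=\sum_{I\text{ independent}}\lam^{|I|},
\]
the partition function of the \emph{hard-core model} $\mu(I)=\lam^{|I|}/Z(\lam)$ at fugacity $\lam$. Jenssen and Perkins~\cite{JP} then expanded $\log Z(\lam)$ to arbitrary order. Our aim is a short proof of their expansion, and we begin with the notation needed to state it.

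A non-empty subset of $\cE$ or of $\cO$ is \emph{$2$-linked} if it is connected when vertices at distance two are joined. The \emph{weight} of a set $A\subseteq\cE$ with neighbourhood $N(A)$ is
\[
w(A)=\lam^{|A|}(1+\lam)^{-|N(A)|}.
\]
Two $2$-linked subsets of $\cE$ are \emph{incompatible} if their union is $2$-linked. For a tuple $\Gamma=(A_1,\dots,A_r)$ of such sets, let $H(\Gamma)$ be the graph on $\{1,\dots,r\}$ whose edges record the incompatible pairs. If $H(\Gamma)$ is connected we call $\Gamma$ a \emph{cluster}. Its size is $\|\Gamma\|=\sum_i|A_i|$ and its weight is
\begin{equation}\label{eqCluster}
w(\Gamma)=\phi(H(\Gamma))\prod_{i=1}^r w(A_i),\qquad
\phi(H)=\frac1{|V(H)|!}\sum_{\substack{F\subseteq E(H)\\ (V(H),F)\text{ connected}}}(-1)^{|F|}.
\end{equation}
Let $L_j$ be the sum of $w(\Gamma)$ over all clusters of size $j$.

\begin{theorem}\label{thmMain}
There is an absolute constant $C$ such that, if $\lam\ge C\log d/d$ and $\lam$ is bounded as $d\to\infty$, then for every fixed $k\ge1$
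\[
Z(\lam)=2(1+\lam)^{2^{d-1}}\exp\Bigg(\sum_{j=1}^kL_j+\eps_k\Bigg),
\qquad
|\eps_k|=O\left(\frac{2^d\lam^{k+1}d^{2k}}{(1+\lam)^{d(k+1)}}\right).
\]
An expression for $L_k$ in terms of $d$ and $\lam$ can be computed in time $e^{O(k\log k)}$.
\end{theorem}

For $\lam\ge C_0\log d/d^{1/3}$ this is \cite[Theorem 8]{JP}. The range in Theorem~\ref{thmMain} is the natural one up to the value of $C$, since at $\lam=\log d/d$ the stated error bounds grow with $k$. The case $\lam=1$, $k=3$ gives the following refinement of Theorem~\ref{thmKS}.

\begin{cor}[{\cite[Theorem 2]{JP}}]\label{corCount}
As $d\to\infty$,
\[
\frac{i(Q_d)}{2\sqrt e\cdot2^{2^{d-1}}}
=1+\frac{3d^2-3d-2}{8\cdot2^d}+\frac{243d^4-646d^3-33d^2+436d+76}{384\cdot2^{2d}}+O\big(d^62^{-3d}\big).
\]
\end{cor}

The same estimates describe a sample $I$ from $\mu$. Its \emph{minority part} is $I\cap\cE$ if $|I\cap\cE|<|I\cap\cO|$, and $I\cap\cO$ otherwise. The \emph{type} of a $2$-linked set is the isomorphism class of its distance-two graph. Let $X_T$ count the $2$-linked components of type $T$ in the minority part.

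\begin{theorem}\label{thmDist}
Let $\lam\ge C\log d/d$, and fix finitely many distinct types $T$, each satisfying $\E X_T\to\rho_T\in(0,\infty]$. The variables $X_T$ with $\rho_T<\infty$ and $(X_T-\E X_T)/\sqrt{\operatorname{var}X_T}$ with $\rho_T=\infty$ converge jointly in distribution to independent variables, which are Poisson of mean $\rho_T$ and standard normal respectively.
\end{theorem}

This is \cite[Theorem 6]{JP} when $\lam\ge C_0\log d/d^{1/3}$. Jenssen and Perkins expected it to hold for $\lam>(1+\Omega(1))\log d/d$, and Theorem~\ref{thmDist} confirms this up to the constant.

The difficulty in all of these results is to bound the total weight of the large $2$-linked sets $A$. We do this in terms of a quantity $\tau(A)$ that measures the boundary of $N(A)$. Fix a set $R\subseteq\cO$ of density $O(1/d)$ containing a neighbour $\pi(x)$ of every even vertex $x$, and record only $U=R\cap N(A)$. This confines $A$ to $\pi^{-1}(U)$. Nearby points of $R$ disagree about membership of $U$ only at the boundary of $N(A)$, so recording $U$ costs a factor $d^{O(\tau/d)}$. Summing over $A\subseteq\pi^{-1}(U)$ by H\"older's inequality gains a factor $(1+\lam)^{-\Omega(\tau)}$. Both statements hold on average over the position of $A$ in the cube, which is enough by convexity. The gain beats the cost once $\lam\ge C\log d/d$.

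Section~\ref{secCluster} recalls the Koteck\'y--Preiss theorem. This and the edge-isoperimetric inequality for $Q_d$ are the only results quoted without proof on the way to Theorem~\ref{thmMain}. Section~\ref{secCube} proves the formula for $Z(\lam)$, the new step being Proposition~\ref{propKey}. Section~\ref{secProb} deduces Theorem~\ref{thmDist} and is not used elsewhere. Section~\ref{secCompute} gives the algorithm for $L_k$ and proves Corollary~\ref{corCount}.

\subsection*{Related work}

The proof in~\cite{JP} rests on Galvin's weighted form~\cite{Gal} of Sapozhenko's container lemma. That lemma builds a first approximation to $A$ by random sampling and a covering argument, refines it by an algorithm, and reconstructs $A$ by a case analysis. It is then combined with vertex-isoperimetric estimates in three ranges of $|A|$. Jenssen, Malekshahian and Park~\cite{JMP} reached $\lam\ge C\log^2d/d^{1/2}$ by iterating the refinement. As far as we know, all earlier proofs of the expansion take this route. Here the approximation $\pi^{-1}(U)$ is given by a formula and is never refined, and one counting estimate covers sets of all sizes.

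The work closest to ours in method is that of Hadas and Peled~\cite{HP}, who proved long-range order on $Q_d$ and $\mathbb Z^d$ for $\lam\ge C\log d/d$ by an entropy argument. (For $\mathbb Z^d$, Keevash~\cite{Kee} has since found the asymptotic threshold.) We owe to them the strategy of exposing which vertices of a sparse random set are blocked, encoding the answers along a tree, and comparing both gain and cost with a roughness that is bounded below by edge expansion. Their estimates concern the whole configuration and do not determine $Z(\lam)$ asymptotically. What we add is a counting version for a single $2$-linked set, with errors proportional to $|N(A)|$ rather than to $2^d$, as the cluster expansion requires.

Our use of H\"older's inequality descends from Kahn's entropy bound~\cite{Kahn}, in the form given to it by Lubetzky and Zhao~\cite{LZ}. Entropy has been used together with Sapozhenko's containers in, for example, \cite{KahnPark,JK}. Lemma~\ref{lemCount} adapts the classical way of counting lattice animals by percolation; see~\cite{Kes}. The polymer model, the exponential tilt in Lemma~\ref{lemApprox}, and the methods of Sections~\ref{secProb} and~\ref{secCompute} come from~\cite{JP}. We give proofs of everything we need from there.

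\section{The cluster expansion of a polymer model}\label{secCluster}

A \emph{polymer model} consists of a finite set $\cP$, weights $w:\cP\to[0,\infty)$, and a symmetric, reflexive relation $\nsim$ called incompatibility. Its partition function $\Xi$ is the sum of $\prod_{A\in\Lambda}w(A)$ over all sets $\Lambda\subseteq\cP$ of pairwise compatible polymers. The empty set contributes $1$, so $\Xi\ge1$. Clusters of polymers and their weights are defined as in~\eqref{eqCluster}. We write $\Gamma\nsim A$ if some entry of $\Gamma$ is incompatible with $A$.

\begin{theorem}[Koteck\'y and Preiss~\cite{KP}]\label{thmKP}
Suppose that $f,h:\cP\to[0,\infty)$ satisfy
\[
\sum_{A'\nsim A}w(A')e^{f(A')+h(A')}\le f(A)\qquad\text{for all }A\in\cP.
\]
Then $\log\Xi=\sum_\Gamma w(\Gamma)$, where the sum over clusters converges absolutely. Moreover, writing $h(\Gamma)=\sum_i h(A_i)$ for $\Gamma=(A_1,\dots,A_r)$,
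\[
\sum_{\Gamma\nsim A}|w(\Gamma)|e^{h(\Gamma)}\le f(A)\qquad\text{for all }A\in\cP.
\]
\end{theorem}

In~\cite{KP} the clusters with the same set of entries are grouped together. The form above follows by applying the result there to the weights $-w$, for which all cluster weights have the same sign.

\section{Polymers in $Q_d$}\label{secCube}

\subsection{Preliminaries}

Put
\[
n=2^{d-1},\qquad \beta=\log(1+\lam),\qquad \delta=\lam(1+\lam)^{-d}.
\]
We take $C=2000$ and assume throughout that $\lam\ge C\log d/d$ and that $d$ is large. Then
\begin{equation}\label{eqBeta}
\beta\ge\frac{1000\log d}{d}\qquad\text{and}\qquad e^{-2\beta d}\le\delta\le d^{-3}.
\end{equation}
We identify the vertex set of $Q_d$ with $\mathbb F_2^d$, with standard basis $\be_1,\dots,\be_d$, and write $e(X,Y)$ for the number of edges between $X$ and $Y$. Two vertices at distance two have exactly two common neighbours. Since $Q_d$ has a perfect matching, $|N(X)|\ge|X|$ for every subset $X$ of one side.

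\begin{theorem}[Edge-isoperimetric inequality~\cite{Harper,Hart}]\label{thmEdge}
At least $|W|\log_2(2^d/|W|)$ edges leave any non-empty set $W$ of vertices of $Q_d$.
\end{theorem}

We also use a case of Finner's form~\cite{Fin} of H\"older's inequality. Let $(S_y)$ be a finite family of subsets of a finite set $S$ that covers each element exactly $d$ times, and let $f_y$ be a non-negative function on the subsets of $S_y$. Then
\begin{equation}\label{eqHolder}
\sum_{A\subseteq S}\prod_y f_y(A\cap S_y)^{1/d}\le\prod_y\Bigg(\sum_{B\subseteq S_y}f_y(B)\Bigg)^{1/d}.
\end{equation}
To prove this, sum out the elements of $S$ one at a time, applying H\"older's inequality at each step to the $d$ factors that depend on the element.

\begin{defn}
A \emph{boundary pair} of $A\subseteq\cE$ is an ordered pair $(y,y')$ of odd vertices at distance two with $y\in N(A)$ and $y'\notin N(A)$. We let $\tau(A)$ be the number of boundary pairs divided by $\binom d2$.
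\end{defn}

Thus the boundary pairs form a proportion $\tau(A)/n$ of all ordered pairs of odd vertices at distance two.

\subsection{The total weight of $2$-linked sets}

The following estimate takes the place of the container lemma.

\begin{prop}\label{propKey}
Let $\cA_g$ be the family of $2$-linked sets $A\subseteq\cE$ with $|N(A)|=g$. For every $g\ge1$ and $v\in\cE$,
\[
\sum_{A\in\cA_g,\ A\ni v}w(A)e^{\beta\tau(A)/4}\le g\,e^{3g/d^2}.
\]
\end{prop}

We first fix the set $R$, by the usual Hamming code construction. Let $r=\lfloor\log_2d\rfloor$ and choose a linear map $\mathbb F_2^d\to\mathbb F_2^r$ that takes every value on $\{\be_1,\dots,\be_d\}$. It then takes every value on the neighbourhood of each vertex. Let $R$ be the smallest of the $2^r$ classes into which its fibres divide $\cO$. Then $|R|\le2n/d$, and we may fix a neighbour $\pi(x)\in R$ of each $x\in\cE$.

Let $K$ be the graph on $R$ joining vertices at distance at most four in $Q_d$. Its degrees are at most $d^4$. If $A\subseteq\cE$ is $2$-linked, then $R\cap N(A)$ is connected in $K$: its subset $\pi(A)$ is connected, and each of its other vertices is at distance two from $\pi(A)$. Taking $A=\cE$ shows that $K$ is connected. Fix a spanning tree $K_0$ of $K$, and for $U\subseteq R$ let $c(U)$ be the number of edges of $K_0$ with exactly one end in $U$.

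The first of two lemmas bounds the cost of recording $R\cap N(A)$.

\begin{lemma}\label{lemCount}
We have $\sum_U d^{-12c(U)}\le ne^{2g/d^2}$, where the sum is over the non-empty sets $U\subseteq R$ that are connected in $K$ and have at most $g$ vertices.
\end{lemma}

\begin{proof}
Starting from $K_0$, switch each edge of $K$ between present and absent independently with probability $p=d^{-6}$. Fix $U$ as in the sum. The forest $K_0[U]$ has at most $c(U)+1$ components, so it can be made connected by adding at most $c(U)$ edges of $K[U]$. Suppose that these edges and the $c(U)$ tree edges leaving $U$ are switched, and that no other edge meeting $U$ is. Then $U$ is the vertex set of a component of the random graph. This event has probability at least
\[
p^{2c(U)}(1-p)^{d^4g}\ge d^{-12c(U)}e^{-2g/d^2}.
\]
Now sum over $U$, and note that there are never more than $n$ components.
\end{proof}

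The second lemma sums over the subsets of a given set. For $A\subseteq S\subseteq\cE$ put
\[
D(A,S)=\frac{3\,e\big(\cE\setminus S,\,N(A)\big)-e\big(S,\,\cO\setminus N(A)\big)}{4d}.
\]

\begin{lemma}\label{lemHolder}
For every $S\subseteq\cE$ we have $\sum_{A\subseteq S}w(A)e^{\beta D(A,S)}\le e^{|S|/d^3}$.
\end{lemma}

\begin{proof}
For $y\in N(S)$ let $S_y=S\cap N(y)$ and $s_y=|S_y|$, and define
\[
f_y(\emptyset)=e^{-\beta s_y/4},\qquad
f_y(B)=\lam^{|B|}e^{-\beta d+3\beta(d-s_y)/4}\quad\text{for }\emptyset\ne B\subseteq S_y.
\]
Each vertex of $S$ lies in exactly $d$ of the sets $S_y$, and $A\cap S_y$ is non-empty exactly when $y\in N(A)$. Hence $w(A)e^{\beta D(A,S)}=\prod_yf_y(A\cap S_y)^{1/d}$. Since $\sum_{B\subseteq S_y}\lam^{|B|}=e^{\beta s_y}$,
\[
\sum_{B\subseteq S_y}f_y(B)\le e^{-\beta s_y/4}+e^{-\beta(d-s_y)/4}\le1+e^{-\beta d/8}\le1+d^{-3}.
\]
The lemma follows from~\eqref{eqHolder} and $|N(S)|\le d|S|$.
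\end{proof}

\begin{proof}[Proof of Proposition~\ref{propKey}]
For $A\in\cA_g$ let $U_A=R\cap N(A)$ and $S_A=\pi^{-1}(U_A)$. Then $A\subseteq S_A$, $|U_A|\le g$ and $|S_A|\le dg$. Put
\[
\Phi(A)=\beta D(A,S_A)-12c(U_A)\log d.
\]
Group the sets $A$ according to $U_A$, which determines $S_A$. Applying Lemma~\ref{lemHolder} to each group and then Lemma~\ref{lemCount} gives
\begin{equation}\label{eqPhi}
\sum_{A\in\cA_g}w(A)e^{\Phi(A)}\le ne^{3g/d^2}.
\end{equation}

Let $\sigma$ be a uniformly random automorphism of $Q_d$ preserving $\cE$. Fix $A\in\cA_g$, and write $A'=\sigma A$ and $\tau=\tau(A)$. These automorphisms act transitively on the ordered pairs of odd vertices at distance two, so any given such pair is a boundary pair of $A'$ with probability $\tau/n$.

Consider an edge $xy$ of $Q_d$ with $x\in\cE$. It is counted by $e(\cE\setminus S_{A'},N(A'))$ exactly when $(y,\pi(x))$ is a boundary pair of $A'$, and by $e(S_{A'},\cO\setminus N(A'))$ exactly when $(\pi(x),y)$ is one. There are $n(d-1)$ edges with $y\ne\pi(x)$, so both counts have mean $(d-1)\tau$.

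The ends of an edge of $K_0$ are joined by at most two steps of length two. If the edge is counted by $c(U_{A'})$, then one of these steps, in one of its two directions, is a boundary pair of $A'$. Thus $\E\,c(U_{A'})\le|R|\cdot4\tau/n\le8\tau/d$. By~\eqref{eqBeta},
\[
\E\,\Phi(\sigma A)\ge\left(\frac{d-1}{2d}\,\beta-\frac{96\log d}{d}\right)\tau\ge\frac{\beta\tau}4.
\]
Every $\sigma$ permutes $\cA_g$ and preserves weights, so Jensen's inequality and~\eqref{eqPhi} give
\[
\sum_{A\in\cA_g}w(A)e^{\beta\tau(A)/4}\le\E\sum_{A\in\cA_g}w(A)e^{\Phi(\sigma A)}\le ne^{3g/d^2}.
\]
Finally, the sum in the proposition does not depend on $v$. Adding it over the $n$ choices of $v$ counts each set $A$ exactly $|A|\le g$ times, and the result follows.
\end{proof}

\subsection{The polymer model}

The \emph{closure} of $A\subseteq\cE$ is $[A]=\{x\in\cE:N(x)\subseteq N(A)\}$, and similarly for subsets of $\cO$. As in~\cite{JP}, a \emph{polymer} is a $2$-linked set $A\subseteq\cE$ with $|[A]|\le n/2$. Let $\cP$ be the set of polymers, with the weights and incompatibility relation of Section~\ref{secIntro}, and let $\Xi$ be its partition function. To apply Proposition~\ref{propKey} we need to know that polymers have many boundary pairs.

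\begin{lemma}\label{lemIso}
Every polymer $A$ satisfies $\tau(A)\ge|N(A)|/(3d)$ and $\tau(A)\ge\frac d4\min\{|A|,d/2\}$.
\end{lemma}

\begin{proof}
Write $G=N(A)$, $g=|G|$ and $\tau=\tau(A)$. The set $W_i=G\cup(G+\be_i)$ has $2g$ vertices. For $y\in G$, the edges in direction $j$ at $y$ and at $y+\be_i$ leave $W_i$ exactly when $y+\be_i+\be_j\notin G$. Summing Theorem~\ref{thmEdge} over $i$ therefore gives $4\binom d2\tau\ge2dg\log_2(n/g)$, and so
\begin{equation}\label{eqIso}
\tau\ge\frac gd\log_2\frac ng.
\end{equation}
This proves the first bound if $g\le3n/4$. Otherwise $|N(G)\setminus[A]|\ge g-n/2\ge g/3$. Each vertex of $N(G)\setminus[A]$ has neighbours both in and outside $G$, so it is a common neighbour of at least $d-1$ boundary pairs. Hence $2\binom d2\tau\ge(d-1)g/3$, as required.

If $g>d^3$, the second bound follows from the first. If $g\le d^3$, then~\eqref{eqIso} gives $\tau\ge g/2$. It remains to note that any $j=\min\{|A|,\lceil d/2\rceil\}$ vertices of $A$ have at least $dj-2\binom j2\ge dj/2$ neighbours.
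\end{proof}

\begin{lemma}\label{lemKP}
For every $v\in\cE$,
\begin{equation}\label{eqRooted}
\sum_{A\in\cP,\ A\ni v}w(A)e^{|N(A)|/d^2+\beta\tau(A)/8}\le d^{-10}.
\end{equation}
The cluster expansion of $\log\Xi$ converges absolutely, and for $1\le m\le d/2$ its terms satisfy
\begin{equation}\label{eqTail}
\sum_{\|\Gamma\|\ge m}|w(\Gamma)|\le n\delta^{m/64}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemIso}, a polymer with $g$ neighbours has $\tau\ge d/8+g/(6d)$. So $\beta\tau/8\ge14\log d+5g/d^2$ by~\eqref{eqBeta}. By Proposition~\ref{propKey}, the sum in~\eqref{eqRooted} is at most
\[
\sum_{g\ge1}ge^{3g/d^2}\cdot e^{g/d^2}\cdot d^{-14}e^{-5g/d^2}=d^{-14}\sum_{g\ge1}ge^{-g/d^2}\le d^{-10}.
\]

A polymer incompatible with $A$ contains one of the at most $d^2|A|$ even vertices within distance two of $A$. Hence Theorem~\ref{thmKP} applies with $f(A)=|A|/d^2$ and $h(A)=\beta\tau(A)/8$, with a factor $d^6$ to spare. Every cluster is incompatible with one of the $n$ single-vertex polymers, so $\sum_\Gamma|w(\Gamma)|e^{h(\Gamma)}\le n$. If $\|\Gamma\|\ge m$, then $h(\Gamma)\ge\beta dm/32$ by Lemma~\ref{lemIso}, and so $e^{-h(\Gamma)}\le\delta^{m/64}$ by~\eqref{eqBeta}.
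\end{proof}

Next we compare $\Xi$ with $Z(\lam)$.

\begin{lemma}\label{lemApprox}
We have $0\le2(1+\lam)^n\,\Xi-Z(\lam)\le2(1+\lam)^ne^{-n/d^4}$.
\end{lemma}

\begin{proof}
Call a subset of one side \emph{admissible} if each of its $2$-linked components has a closure of size at most $n/2$. Since $w$ is multiplicative over components, $\Xi$ is the sum of $w(A)$ over admissible $A\subseteq\cE$. Let $\cI_\cE$ be the family of independent sets $I$ with $I\cap\cE$ admissible, and define $\cI_\cO$ likewise. Given $I\cap\cE=A$, the odd part of $I$ is an arbitrary subset of $\cO\setminus N(A)$. So the sum of $\lam^{|I|}$ over $\cI_\cE$, and by symmetry over $\cI_\cO$, is $(1+\lam)^n\,\Xi$.

Taking closures does not change neighbourhoods, so $[I\cap\cE]\cup[I\cap\cO]$ is independent whenever $I$ is. It then has at most $n$ vertices, and hence $I\in\cI_\cE\cup\cI_\cO$. The difference in the lemma is therefore the sum of $\lam^{|I|}$ over $\cI_\cE\cap\cI_\cO$. By symmetry it suffices to show that
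\begin{equation}\label{eqMinority}
\sum_{I\in\cI_\cE:\ |I\cap\cE|\ge|I\cap\cO|}\lam^{|I|}\le(1+\lam)^ne^{-n/d^4}.
\end{equation}
Let $\theta=1/(2d^2)$. Inserting the factor $e^{\theta(|I\cap\cE|-|I\cap\cO|)}$ bounds the left side by
\[
\sum_{A}(\lam e^\theta)^{|A|}(1+\lam e^{-\theta})^{n-|N(A)|}
\le(1+\lam e^{-\theta})^n\sum_{A}w(A)e^{2\theta|N(A)|},
\]
where $A$ runs over the admissible subsets of $\cE$. The last sum is at most
\[
\prod_{A\in\cP}\big(1+w(A)e^{|N(A)|/d^2}\big)\le e^{n/d^{10}}
\]
by~\eqref{eqRooted}. Also $1+\lam e^{-\theta}\le(1+\lam)e^{-1/(4d^3)}$, because $\lam/(1+\lam)\ge1/d$ and $1-e^{-\theta}\ge\theta/2$. This proves~\eqref{eqMinority}.
\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{thmMain}]
Fix $j$. The union of a cluster of size $j$ is a $2$-linked set with at most $j$ vertices. Growing it one vertex at a time shows that there are $O(nd^{2j-2})$ such sets, and each is the union of $O(1)$ clusters of size $j$. Since $|N(A)|\ge d|A|-|A|^2$ and $\lam$ is bounded, each of these clusters has weight $O(\delta^j)$. Thus $L_j=O(nd^{2j-2}\delta^j)$.

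Let $m=64(k+1)$. As $|[A]|\le|N(A)|\le d|A|$, every $2$-linked subset of $\cE$ with fewer than $m$ vertices is a polymer. Lemmas~\ref{lemKP} and~\ref{lemApprox}, together with $\Xi\ge1$, give
\[
\log\frac{Z(\lam)}{2(1+\lam)^n}=\log\Xi+O\big(e^{-n/d^4}\big)=\sum_{j<m}L_j+O\big(n\delta^{k+1}\big)+O\big(e^{-n/d^4}\big).
\]
Since $d^2\delta\le1$, the terms with $k<j<m$ sum to $O(nd^{2k}\delta^{k+1})$. Since $\delta^{k+1}\ge e^{-O(d)}$, the last error term is smaller than this. Hence $\eps_k=O(nd^{2k}\delta^{k+1})$, as claimed.
\end{proof}

\section{Probabilistic consequences}\label{secProb}

\begin{proof}[Proof of Theorem~\ref{thmDist}]
By the proof of Lemma~\ref{lemApprox}, $\mu$ is within total variation distance $O(e^{-n/d^4})$ of the equal mixture of $\mu(\cdot\mid\cI_\cE)$ and $\mu(\cdot\mid\cI_\cO)$. Under the first of these, $I\cap\cE$ equals a given admissible set $A$ with probability $w(A)/\Xi$. By~\eqref{eqMinority} it is strictly the smaller part except with probability at most $e^{-n/d^4}$. By symmetry we may therefore let $X_T$ count the components of type $T$ in this random set $A$. Since $X_T\le n$, means and variances change by $o(1)$.

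Let $M_T$ be the total weight of the polymers of type $T$, and let $t$ be their size. Then $\E X_T\le M_T=O(nd^{2t}(1+\lam)^{t+t^2-dt})$, which is $o(1)$ when $\lam\ge2$. So our hypothesis forces $\lam<2$ for large $d$. It also implies that polymers of type $T$ exist, and then $M_T\ge n\delta^t/t$ by vertex-transitivity.

Let $|\Gamma|$ be the number of entries of $\Gamma$, and $Y_T(\Gamma)$ the number of type $T$. Our application of Theorem~\ref{thmKP} remains valid if each polymer weight is multiplied by a factor of at most $e$. So~\eqref{eqTail} holds with $|w(\Gamma)|e^{|\Gamma|}$ in place of $|w(\Gamma)|$, and for $z_T\in[-1,1]$ we have
\[
\log\E e^{\sum_Tz_TX_T}=\sum_\Gamma w(\Gamma)\big(e^{\sum_Tz_TY_T(\Gamma)}-1\big).
\]
Differentiating at zero gives the joint cumulants
\[
\kappa(X_{T_1},\dots,X_{T_r})=\sum_\Gamma w(\Gamma)\prod_{i=1}^rY_{T_i}(\Gamma),
\]
where the types $T_i$ may repeat.

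Let $T$ be any one of the $T_i$, of size $t$. Only clusters with an entry of type $T$ contribute. For fixed $j>t$, a polymer $A$ of type $T$ is an entry of $O(d^{2(j-t)})$ clusters of size $j$, each of weight $O(w(A)\delta^{j-t})$. So the clusters of size $j$ contribute $O(d^2\delta M_T)=o(M_T)$. The clusters of size at least $64(t+1)$ contribute $O(n\delta^{t+1})=o(M_T)$, since $|\Gamma|^r\le r!\,e^{|\Gamma|}$. Only the clusters with a single entry remain, and so
\[
\kappa(X_{T_1},\dots,X_{T_r})=M_{T_1}\mathbf 1_{T_1=\dots=T_r}+o\big(\min_iM_{T_i}\big).
\]
In particular, every cumulant of $X_T$ is asymptotic to $M_T$, and $M_T\to\rho_T$. After the variables with $\rho_T=\infty$ are normalised, their cumulants of order at least three tend to zero, and so do all mixed cumulants. Thus the joint cumulants converge to those of the stated limit, which is determined by its moments.
\end{proof}

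\section{Computing the cluster weights}\label{secCompute}

\begin{proof}[Proof of the running time in Theorem~\ref{thmMain}]
Write $V(\Gamma)$ for the union of the entries of $\Gamma$. Let $\cC_{k,a}$ be the set of clusters of size $k$ such that $0\in V(\Gamma)$ and the coordinates not identically zero on $V(\Gamma)$ are exactly $1,\dots,a$. It is empty if $a>2k-2$, so by symmetry
\[
L_k=n\sum_{a=0}^{2k-2}\binom da\sum_{\Gamma\in\cC_{k,a}}\frac{w(\Gamma)}{|V(\Gamma)|}.
\]
The clusters in $\cC_{k,a}$ lie in $Q_a$ and can be listed in time $e^{O(k\log k)}$. Indeed, we may grow $V(\Gamma)$ from $0$ with $O(k^3)$ choices at each step, choose a word of length $k$ in $V(\Gamma)$, cut it into blocks, and discard invalid outcomes and repeats.

An entry $A$ has $(d-a)|A|$ neighbours outside $Q_a$, and its other neighbours can be listed. To find $\phi(H)$, let $u(X)=|X|!\,\phi(H[X])$ for non-empty $X\subseteq V(H)$. Classifying the edge sets of $H[X]$ by the component that contains $\min X$ gives
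\[
\mathbf 1_{X\text{ independent}}=\sum_{Y\subseteq X,\ Y\ni\min X}u(Y)\,\mathbf 1_{X\setminus Y\text{ independent}}.
\]
This determines $u$ recursively in time $e^{O(k)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corCount}]
At $\lam=1$ we have $\delta=2^{-d}$ and $L_1=n\delta=1/2$. The distance-two graph on $\cE$ has degree $\Delta=\binom d2$, and each of its edges lies in $2(d-2)$ triangles. It has $n\Delta/2$ edges, $n\binom d3$ triangles and $3n\binom d4$ induced three-vertex paths. As $2$-linked sets these have weights $4\delta^2$, $32\delta^3$ and $16\delta^3$ respectively.

The function $\phi$ equals $-1/2$ on an edge, $1/3$ on a triangle and $1/6$ on a three-vertex path. Listing the clusters with one, two and three entries in turn, we find
\begin{align*}
\frac{L_2}{n\delta^2}&=2\Delta-\frac{1+\Delta}2=\frac{3d^2-3d-2}4,\\
\frac{L_3}{n\delta^3}&=32\binom d3+48\binom d4-4\Delta(\Delta-d+2)+\frac13\left(1+3\Delta+6\binom d3\right)+3\binom d4\\
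&=\frac{27d^4-74d^3-3d^2+50d+8}{24}.
\end{align*}
By Theorem~\ref{thmMain} with $k=3$, the ratio in the corollary is
\[
\exp\big(L_2+L_3+O(d^62^{-3d})\big)=1+L_2+\big(L_3+L_2^2/2\big)+O(d^62^{-3d}).
\]
Substituting the values of $L_2$ and $L_3$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Fin} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{Gal} D. Galvin, A threshold phenomenon for random independent sets in the discrete hypercube, \emph{Combin. Probab. Comput.} 20 (2011), 27--51.

\bibitem{HP} D. Hadas and R. Peled, On the critical fugacity of the hard-core model on regular bipartite graphs, arXiv:2603.27144 (2026).

\bibitem{Harper} L. H. Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.

\bibitem{Hart} S. Hart, A note on the edges of the $n$-cube, \emph{Discrete Math.} 14 (1976), 157--163.

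\bibitem{JK} M. Jenssen and P. Keevash, Homomorphisms from the torus, \emph{Adv. Math.} 430 (2023); arXiv:2009.08315.

\bibitem{JMP} M. Jenssen, A. Malekshahian and J. Park, A refined graph container lemma and applications to the hard-core model on bipartite expanders, \emph{Random Structures Algorithms} (2026); arXiv:2411.03393.

\bibitem{JP} M. Jenssen and W. Perkins, Independent sets in the hypercube revisited, \emph{J. London Math. Soc.} 102 (2020), 645--669. Theorem numbers refer to arXiv:1907.00862.

\bibitem{Kahn} J. Kahn, An entropy approach to the hard-core model on bipartite graphs, \emph{Combin. Probab. Comput.} 10 (2001), 219--237.

\bibitem{KahnPark} J. Kahn and J. Park, The number of 4-colorings of the Hamming cube, \emph{Israel J. Math.} 236 (2020), 629--649.

\bibitem{Kee} P. Keevash, The critical activity of the lattice hard-core model, arXiv:2612.37337 (2026).

\bibitem{Kes} H. Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.

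\bibitem{KS} A. D. Korshunov and A. A. Sapozhenko, The number of binary codes with distance 2, \emph{Problemy Kibernet.} 40 (1983), 111--130.

\bibitem{KP} R. Koteck\'y and D. Preiss, Cluster expansion for abstract polymer models, \emph{Comm. Math. Phys.} 103 (1986), 491--498.

\bibitem{LZ} E. Lubetzky and Y. Zhao, On replica symmetry of large deviations in random graphs, \emph{Random Structures Algorithms} 47 (2015), 109--146.

\bibitem{Sap} A. A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs, \emph{Metody Diskret. Analiz.} 45 (1987), 42--70.

\end{thebibliography}

\end{document}
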